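\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
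\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Discreteness and Weyl Asymptotics of Maxwell Transmission Eigenvalues for Rough and Sign-Changing Contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission eigenvalues of Maxwell's equations for a non-magnetic medium with bounded measurable anisotropic permittivity in a Lipschitz domain. We prove that they form a discrete set if, near each boundary point, the contrast is either definite or passes through zero transversally along the boundary. The first alternative requires no continuity. The second allows the contrast to change sign on the boundary, where the problem is not Fredholm, and gives discreteness for generic smooth isotropic media with no sign condition. For real permittivity with definite contrast near the boundary we prove Weyl's law and a lower bound for the number of real eigenvalues. Finally, we show that discreteness fails without a hypothesis at the boundary: there are radial isotropic media whose transmission eigenvalues are dense in the real line.
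\end{abstract}

\section{Introduction}
Consider a non-magnetic body $D\subset\R^3$ with relative permittivity $N(x)$, a $3\times3$ matrix, surrounded by vacuum. An incident electric field $\E^i$ of wave number $k$ produces a radiating field $\E^s$, and the total field $\E=\E^i+\E^s$ solves $\curl\curl\E=k^2N\E$ in $\R^3$, with $N=I$ outside $D$. If $\E^s$ vanishes outside $D$, then the restrictions $\E$ and $\E_0$ of the total and incident fields to $D$ satisfy
\begin{equation}\label{tep}
\begin{aligned}
\curl\curl\E-k^2N\E=0,\qquad&\curl\curl\E_0-k^2\E_0=0&&\text{in }D,\\
\nu\times(\E-\E_0)=0,\qquad&\nu\times\curl(\E-\E_0)=0&&\text{on }\Gamma:=\partial D,
\end{aligned}
\end{equation}
where $\nu$ is the outward normal. This is the transmission eigenvalue problem, and $N-I$ is called the contrast. Sampling methods for recovering $D$ have to avoid its eigenvalues, so the first question is whether they form a discrete set.

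For the Helmholtz equation, Sylvester \cite{Sy} proved discreteness for a bounded measurable contrast that is bounded away from zero and of one sign near $\Gamma$; see also Kirsch \cite{Ki}. Contrasts of one sign that degenerate at $\Gamma$ are treated in \cite{LV1,NN1}, and Weyl's law is known under smoothness assumptions, see e.g.\ \cite{Ro,NN2}. The recent survey \cite{CV} describes the spectrum in the absence of conditions on the contrast as a long standing open problem.

Less is known for \eqref{tep}. When the contrast is definite throughout $D$, discreteness and the existence of real eigenvalues go back to \cite{Ha,CGH}. Cakoni, Haddar and Meng \cite{CHM} allowed the contrast to change sign inside $D$. They proved discreteness when $\Gamma$ is $C^2$ and, near $\Gamma$, $N=nI$ with a positive \emph{constant} $n\ne1$. For smooth isotropic media, still constant near $\Gamma$, Haddar and Meng \cite{HM} obtained infinitely many complex eigenvalues and completeness of the generalized eigenfunctions. The discreteness theorems of Chesnel \cite{Ch} and of Cakoni and Nguyen \cite{CN}, and the upper bound for the counting function of Fornerod and Nguyen \cite{FN}, require a contrast in the magnetic permeability on $\Gamma$, and so do not apply to \eqref{tep}. Vodev \cite{Vo} found eigenvalue-free regions for smooth isotropic coefficients. Jiang, Liu, Zhang and Zheng \cite{JLZZ} counted the real eigenvalues of a homogeneous ball. We know of no earlier discreteness theorem, for Maxwell's equations or for the Helmholtz equation with contrast only in the refractive index, in which the contrast changes sign along a connected boundary.

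\medskip
\noindent{\bf Formulation of the Problem}: Let $D\subset\R^3$ be a bounded Lipschitz domain. For a matrix or an operator $T$ write $\re T=(T+T^*)/2$ and $\im T=(T-T^*)/2i$. Throughout, $N\in L^\infty(D;\C^{3\times3})$ and $\re N\ge\alpha I$ for some $0<\alpha\le1$. Set
\[
H=L^2(D)^3,\qquad V=\bH_0(\curl,D),\qquad U=\bH_0(\curl^2,D)=\{\bu\in V:\curl\bu\in V\}.
\]
In $\cH=H\times H$ we consider the operator
\[
\cA(\E,\E_0)=(N^{-1}\curl^2\E,\ \curl^2\E_0),\qquad
\dom\cA=\{(\E,\E_0)\in\cH:\ \E-\E_0\in U,\ \curl^2\E_0\in H\}.
\]
\begin{definition}
A number $k\in\C$ is a transmission eigenvalue if $k^2$ is an eigenvalue of $\cA$. Its algebraic multiplicity is the dimension of $\bigcup_m\ker(\cA-k^2)^m$.
\end{definition}
These are the transmission eigenvalues of \cite{CHM}. The value $k=0$ always has infinite multiplicity.

\begin{definition}\label{def:points}
A point $y\in\Gamma$ is \emph{definite} if there are $\theta\in\C$ and $\delta>0$ such that, almost everywhere in $D$ near $y$,
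\begin{equation}\label{definite}
\re\big(\theta(N-I)\big)\ge\delta I\qquad\text{and}\qquad\re\big(\theta(I-N^{-1})\big)\ge\delta I.
\end{equation}
It is \emph{transversal} if, near $y$, $\Gamma$ is $C^3$ and $N$ is Hermitian and $C^1$ up to $\Gamma$, if $N(y)=I$, and if $\partial_\tau N(y)$ is positive definite for some vector $\tau$ tangent to $\Gamma$ at $y$.
\end{definition}
For Hermitian $N$, condition \eqref{definite} just says that $N-I$ is uniformly positive or uniformly negative near $y$. It also holds if $N(x)\to n_0I$ as $x\to y$ for some complex $n_0\neq1$, and for the absorbing media described in Remark \ref{rem:abs}.

\begin{assum}\label{main}
Every point of $\Gamma$ is definite or transversal.
\end{assum}

Our main result, Theorem \ref{thm:discrete}, is that the transmission eigenvalues are discrete under Assumption \ref{main}. It contains the theorem of \cite{CHM}, and the following two cases show how far it goes beyond it.
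\begin{itemize}
\item $\Gamma$ is Lipschitz, and $N$ is bounded, measurable and anisotropic, with definite contrast near $\Gamma$. This is the full Maxwell analogue of Sylvester's theorem.
\item $\Gamma$ is $C^3$, and $N=nI$ near $\Gamma$, where $n$ is a real $C^1$ function and $1$ is a regular value of $n|_\Gamma$. By Sard's theorem this condition is open and dense in $C^1$. An example is $n=1+x_1/2$ in the unit ball.
\end{itemize}
In the first case, for real symmetric $N$, we also prove Weyl's law and a lower bound for the number of real eigenvalues (Theorem \ref{thm:weyl}). In the other direction, Theorem \ref{thm:dense} shows that discreteness can fail for an isotropic medium with $|n-1|=1/2$ throughout $D$, and for a $C^\infty$ medium with $n\ne1$ almost everywhere in $D$. Theorem \ref{thm:all} shows that definiteness cannot be weakened to invertibility of $N-I$. Assumption \ref{main} is nevertheless only a sufficient condition. We do not treat contrasts that vanish on an open part of $\Gamma$ or jump from one sign to the other along $\Gamma$, and we do not address completeness.

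As in \cite{Sy,Ki,CHM}, we work at a large imaginary wave number, where solutions concentrate at $\Gamma$. Section \ref{sec:op} reduces the problem to an operator $F$ on a space of free solutions, as Kirsch did in the scalar case, and estimates $F$ at definite points by a localized form of $T$-coercivity \cite{BCH,Ch}. Section \ref{sec:sign} treats transversal points by a positive commutator argument in the manner of Mourre \cite{Mo}. The resulting estimate loses one derivative, and Section \ref{sec:disc} shows that this loss can be afforded. Section \ref{sec:weyl} contains the counting results and Section \ref{sec:ex} the counterexamples.

\section{An operator equation for variable electric permittivity}\label{sec:op}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(D)$, and put $M=N-I$ and $d(x)=\operatorname{dist}(x,\Gamma)$. Let $A$ be the self-adjoint operator in $H$ associated with the form $\|\curl\bu\|^2$ on $V$. Thus $A=\curl^2$ on $\dom A=\{\bu\in V:\curl^2\bu\in H\}\supset U$. We write $s_j$ for singular values, and recall that both embeddings $H^1_0(D)\subset L^2(D)\subset H^{-1}(D)$ have $s_j=O(j^{-1/3})$. We begin with a version of the decomposition of Birman and Solomyak \cite{BS}.

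\begin{lemma}\label{lem:dec}
{\rm(i)} Each $\bu\in V$ can be written as $\bu=\bPhi+\nabla p$, where $\bPhi\in H^1_0(D)^3$ and $p\in H^1_0(D)$ depend linearly on $\bu$ and
\[
\|\bPhi\|_{H^1}\le C\|\bu\|_V,\qquad\|\nabla p\|\le C\|\bu\|.
\]
If $\bu\in U$, then $\bPhi\in H^2_0(D)^3$ and $\|\bPhi\|_{H^2}\le C(\|\bu\|+\|A\bu\|)$. In particular, $C_c^\infty(D)^3$ is dense in $U$.

{\rm(ii)} The embedding into $H$ of $V_N:=\{\bu\in V:\dv N\bu\in L^2(D)\}$, with the graph norm, is compact and has $s_j=O(j^{-1/3})$.
\end{lemma}
\begin{proof}
(i) Extend $\bu$ by zero and write $\bu=\bw+\nabla\phi$ in $\R^3$, where $\dv\bw=0$ and $\phi$ has mean zero on a ball $B\supset\overline D$. By Fourier transformation, the norm of $\bw$ in $H^s(\R^3)$ for $s=0,1,2$ is bounded by a multiple of $\|\bu\|$, $\|\bu\|_V$, $\|\bu\|+\|A\bu\|$ respectively, the last for $\bu\in U$. Since $\nabla\phi=-\bw$ in $B\setminus\overline D$, the same quantities bound $\phi$ in $H^{s+1}(B\setminus\overline D)$. Let $\tilde\phi$ be the Stein extension of $\phi|_{B\setminus\overline D}$; this extension operator is bounded on all these spaces at once. Then $\bPhi=\bw+\nabla\tilde\phi$ and $p=\phi-\tilde\phi$ vanish in $B\setminus\overline D$ and have the stated properties. Density follows by approximating $\bPhi$ in $H^2_0$ and $p$ in $H^1_0$.

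(ii) From $(N\nabla p,\nabla p)=-(N\bPhi,\nabla p)-(\dv N\bu,p)$ we get $\|\bu\|\le C(\|\bPhi\|+\|\dv N\bu\|_{H^{-1}})$. Now use the two embeddings above and the min-max principle.
\end{proof}

By (ii) with $N=I$, the operator $A$ has a compact inverse on $(\ker A)^\perp$. We extend it by zero on $\ker A$ and call it $A^{-1}$.

Let $\lambda\ge1$. In this section and the next, \emph{all constants are independent of $\lambda$}. By the Lax--Milgram lemma we may define
\[
R=(A+\lambda N)^{-1},\qquad R_0=(A+\lambda)^{-1},\qquad S=\lambda R_0,
\]
and we have $\|\lambda R\|\le1/\alpha$ and $0\le S\le I$. Put
\[
X_N=\{\E\in H:\curl^2\E+\lambda N\E=0\text{ in }D\},\qquad X=X_I,
\]
and let $\Pi$ be the orthogonal projection of $H$ onto $X$. Since
\begin{equation}\label{below}
\|A\bu\|+\lambda\|\bu\|\le2\|(A+\lambda)\bu\|,\qquad\bu\in\dom A,
\end{equation}
the space $(A+\lambda)U$ is closed. The density in Lemma \ref{lem:dec} therefore gives
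\begin{equation}\label{perp}
X^\perp=(A+\lambda)U.
\end{equation}
Define $P:X\to X_N$ and $F:X\to X$ by
\[
P\bh=\bh-\lambda RM\bh,\qquad F\bh=\Pi MP\bh.
\]
If $\E=P\bh$ and $\bj=M\E$, then $(A+\lambda)(\E-\bh)=-\lambda\bj$. Hence
\begin{equation}\label{hEj}
\bh=\E+S\bj,\qquad F\bh=\Pi\bj,\qquad C^{-1}\|\bh\|\le\|\E\|\le C\|\bh\|.
\end{equation}
Finally, for $(\f,\g)\in\cH$ and $\bh\in X$ let
\[
\cT_0(\f,\g)=(RN\f,R_0\g),\qquad\cP\bh=(P\bh,\bh),\qquad\cQ(\f,\g)=\Pi(N\f-\g-\lambda MRN\f).
\]
\begin{lemma}\label{lem:equiv}
For $(\E,\E_0),(\f,\g)\in\cH$ the following statements are equivalent:
\begin{itemize}
\item[(1)] $(\E,\E_0)\in\dom\cA$ and $(\cA+\lambda)(\E,\E_0)=(\f,\g)$.
\item[(2)] $(\E,\E_0)=\cT_0(\f,\g)+\cP\bh$ for some $\bh\in X$ with $\lambda F\bh=\cQ(\f,\g)$.
\end{itemize}
\end{lemma}
\begin{proof}
If (1) holds, then $\bh=\E_0-R_0\g\in X$. The field $\E-RN\f-P\bh$ lies in $\dom A$ and is annihilated by $A+\lambda N$, so it vanishes. Thus $(\E,\E_0)=\cT_0(\f,\g)+\cP\bh$. Conversely, any pair of this form solves the two differential equations in (1), and $\bu=\E-\E_0\in\dom A$ satisfies $(A+\lambda)\bu=N\f-\g-\lambda M\E$. By \eqref{perp}, $\bu\in U$ if and only if $\Pi$ annihilates this field, that is, if and only if $\lambda F\bh=\cQ(\f,\g)$.
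\end{proof}

\subsection{Properties of the operator $F$}
The next lemma extends \cite[Lemma 4.1]{CHM} to variable $N$.
\begin{lemma}\label{lem:cacc}
If $\E\in X_N$ and $\chi$ is a real Lipschitz function with compact support in $D$, then
\begin{equation}\label{cacc}
\|\chi\curl\E\|^2+\lambda\|\chi\E\|^2\le C\big\||\nabla\chi|\E\big\|^2.
\end{equation}
In particular, $\|d\,\E\|\le C\lambda^{-1/2}\|\E\|$.
\end{lemma}
\begin{proof}
The distribution $\curl\E$ is divergence free and its curl is in $H$, so it is locally square integrable. Testing the equation with $\chi^2\E$ gives
$\|\chi\curl\E\|^2+\alpha\lambda\|\chi\E\|^2\le2\|\chi\curl\E\|\,\big\||\nabla\chi|\E\big\|$, which implies \eqref{cacc}. For the last claim take $\chi=(d-\epsilon)_+$ and let $\epsilon\to0$.
\end{proof}

To localize along $\Gamma$ we need cutoff functions that do not vanish there.
\begin{lemma}\label{lem:cut}
For each real $\chi\in C^\infty(\R^3)$ we have $\|\chi S-S\chi\|+\|(I-\Pi)\chi\Pi\|\le C\lambda^{-1/2}$.
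\end{lemma}
\begin{proof}
Let $a(\bu,\bv)=(\curl\bu,\curl\bv)+\lambda(\bu,\bv)$. For $\bu=R_0\f$ and $\bv=R_0\g$,
\[
((\chi R_0-R_0\chi)\f,\g)=a(\chi\bu,\bv)-a(\bu,\chi\bv)=(\nabla\chi\times\bu,\curl\bv)-(\curl\bu,\nabla\chi\times\bv).
\]
Since $a(\bu,\bu)\le\|\f\|^2/\lambda$, and similarly for $\bv$, this is bounded by $C\lambda^{-3/2}\|\f\|\|\g\|$.

Next let $\bh\in X$ and $\bu=\bPhi+\nabla p\in U$. The field $\bu'=\chi\bPhi+\nabla(\chi p)$ lies in $U$, and
\[
(A+\lambda)\bu'=\chi(A+\lambda)\bu+[\curl^2,\chi]\bPhi+\lambda p\nabla\chi.
\]
The left side is orthogonal to $\bh$, and the commutator has order one. Hardy's inequality $\|v/d\|\le C\|\nabla v\|$ on $H^1_0(D)$, Lemmas \ref{lem:dec} and \ref{lem:cacc}, and \eqref{below} give
\[
|(\chi\bh,(A+\lambda)\bu)|\le C\|d\,\bh\|\big(\|\bPhi\|_{H^2}+\lambda\|\nabla p\|\big)\le C\lambda^{-1/2}\|\bh\|\,\|(A+\lambda)\bu\|.
\]
By \eqref{perp} this is the second estimate.
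\end{proof}

Let $\Gamma_0$ be the set of points of $\Gamma$ that are not definite. It is compact. We write $\|\cdot\|_K$ for the norm of $L^2(K\cap D)$.
\begin{lemma}\label{lem:local}
For each compact $K\subset\overline D\setminus\Gamma_0$ there is $C_K$ such that, for $\bh\in X$ and $\E=P\bh$,
\[
\|\E\|_K^2\le C_K\big(\|F\bh\|\,\|\E\|+\lambda^{-1/2}\|\E\|^2\big).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cacc} and compactness it suffices to bound $\|\chi\E\|^2$ for a smooth real $\chi$ supported in a neighborhood where \eqref{definite} holds. Let $\bj=M\E$. By \eqref{hEj} and Lemma \ref{lem:cut},
\[
|(\bj,\chi^2\bh)|=|(F\bh,\chi^2\bh)+(\bj,(I-\Pi)\chi^2\bh)|\le C\big(\|F\bh\|\,\|\E\|+\lambda^{-1/2}\|\E\|^2\big),
\]
and, with $\bv=\chi\E$,
\[
(\bj,\chi^2\bh)=(M\bv,\bv)+(M\bv,SM\bv)+O(\lambda^{-1/2})\|\E\|^2.
\]
Since $0\le S\le I$, the sum of the first two terms on the right is a convex combination of
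\begin{equation}\label{convex}
(M\bv,\bv)\qquad\text{and}\qquad(M\bv,\bv)+\|M\bv\|^2=((I-N^{-1})N\bv,N\bv).
\end{equation}
By \eqref{definite}, each of these numbers has real part at least $\delta\alpha^2\|\bv\|^2$ after multiplication by $\theta$. The lemma follows.
\end{proof}

\begin{remark}\label{rem:abs}
If $\re N\ge(1+\delta)I$, then $\|N^{-1}\|\le(1+\delta)^{-1}$, so \eqref{definite} holds with $\theta=1$. It also holds if $\re N\le(1-\delta)I$ and $\im N\ge0$. Indeed, with $M_1=\re M$ and $M_2=\im M$ we then have
\[
|M\xi|^2\le(1+\alpha)|M_1\xi|^2+(1+\alpha^{-1})|M_2\xi|^2\le-(1-\alpha^2)M_1\xi\cdot\bar\xi+c\,M_2\xi\cdot\bar\xi
\]
for some $c>0$, and the identity in \eqref{convex} shows that $\theta=-1-ic$ works.
\end{remark}

\begin{theorem}\label{thm:res}
If every point of $\Gamma$ is definite and $\lambda$ is large, then $F$ is invertible, and $\cA+\lambda$ has the bounded inverse
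\begin{equation}\label{krein}
\cT=\cT_0+\lambda^{-1}\cP F^{-1}\cQ.
\end{equation}
\end{theorem}
\begin{proof}
Lemma \ref{lem:local} with $K=\overline D$ shows that $F$ is bounded below. The adjoint of $F=\Pi(M-\lambda MRM)|_X$ is the operator $F$ associated with $N^*$, which satisfies \eqref{definite} with $\bar\theta$. So $F^*$ is also bounded below. Now apply Lemma \ref{lem:equiv}.
\end{proof}

\section{The case when $N-I$ changes sign on the boundary}\label{sec:sign}
The conclusion of Theorem \ref{thm:res} fails as soon as $N(x)\to I$ at a single point $y\in\Gamma$. To see this, let $\bh=\curl^2\big(\be_1e^{ik|x-y'|}/|x-y'|\big)$ with $y'\notin\overline D$ and $k\neq0$. As $y'\to y$, the norm $\|\bh\|$ tends to infinity while $\bh$ stays bounded away from $y$. Hence $(\cA-k^2)(\bh,\bh)=(k^2(N^{-1}-I)\bh,0)$ has norm $o(\|\bh\|)$, and the normalized fields tend weakly to zero. So $\cA-k^2$ is not Fredholm for any $k$. We shall prove instead an estimate with loss of one derivative.

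Let Assumption \ref{main} hold, so that $\Gamma_0$ consists of transversal points. Each $y\in\Gamma_0$ has a neighborhood $\omega_y$ in which $\Gamma$ is $C^3$, $N$ is Hermitian and $C^1$, and there is a real $C^2$ vector field $Z_y$, tangent to $\Gamma$, with $Z_y\cdot\nabla N$ positive definite. (Take a constant field in coordinates that flatten $\Gamma$.) Let $\omega$ be a finite union of the $\omega_y$ that covers $\Gamma_0$. A partition of unity gives a field $Z\in C^2_c(\omega)^3$, tangent to $\Gamma$, such that for some $c_0>0$
\begin{equation}\label{pos}
N':=Z\cdot\nabla N\ge0\ \text{ in }D,\qquad N'\ge c_0I\ \text{ near }\Gamma_0.
\end{equation}
Fix $\psi\in C_c^\infty(\omega)$ with $0\le\psi\le1$ and $\psi=1$ near $\supp Z$, and introduce the Hilbert space
\[
Y=\{\bb\in H:\psi\bb\in H^1(D)^3\},\qquad\|\bb\|_Y^2=\|\bb\|^2+\|\psi\bb\|_{H^1}^2.
\]
If $\Gamma_0=\emptyset$ we take $Z=0$, $\psi=0$ and $Y=H$.

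The flow $\phi_t$ of $Z$ maps $D$ onto itself, is the identity outside $\supp Z$, and satisfies $\|\phi_t-\mathrm{id}\|_{C^2}\le C|t|$ for $|t|\le1$. Put $W_t\f=\f\circ\phi_t$. Below, $O(t)$ denotes a number, or an operator on $H$, of size at most $C|t|$ uniformly in $\lambda$. A change of variables and integration along the flow give
\begin{equation}\label{Wt}
W_t^*=W_{-t}+O(t),\qquad\|(W_t-I)\bb\|\le C|t|\,\|\bb\|_Y.
\end{equation}

\begin{lemma}\label{lem:flow}
We have $W_tS-SW_t=O(t)$ and $(I-\Pi)W_t\Pi=O(t)$.
\end{lemma}
\begin{proof}
The pull-backs of one-forms and two-forms,
\[
W_t'=(D\phi_t)^\top W_t,\qquad W_t''=(\det D\phi_t)(D\phi_t)^{-1}W_t,
\]
both equal $W_t+O(t)$. Moreover $W_t'V\subset V$ and $\curl W_t'=W_t''\curl$. With the form $a$ from Lemma \ref{lem:cut}, \eqref{Wt} therefore yields
\[
|a(W_t'\bu,\bv)-a(\bu,W_{-t}'\bv)|\le C|t|\,a(\bu,\bu)^{1/2}a(\bv,\bv)^{1/2}.
\]
Taking $\bu=R_0\f$ and $\bv=R_0\g$ we find $W_t'S-S(W_{-t}')^*=O(t)$, and the first claim follows.

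Now let $\bu\in U$. By Lemma \ref{lem:dec} and \eqref{below}, $\B=\curl\bu=\curl\bPhi$ lies in $H^1_0(D)^3$, with $\|\B\|_{H^1}\le C\|(A+\lambda)\bu\|$. Put $\bu'=W_{-t}'\bu$. Then $\curl\bu'=W_{-t}''\B\in H^1_0(D)^3$, so $\bu'\in U$. Also $\curl\bu'=W_{-t}'\B+\br$ with $\|\br\|_{H^1}\le C|t|\|\B\|_{H^1}$. Consequently
\[
(A+\lambda)\bu'=W_{-t}''A\bu+\curl\br+\lambda W_{-t}'\bu=W_t^*(A+\lambda)\bu+\br',
\]
where $\|\br'\|\le C|t|\,\|(A+\lambda)\bu\|$ by \eqref{below}. For $\bh\in X$ it follows that $(W_t\bh,(A+\lambda)\bu)=-(\bh,\br')$. By \eqref{perp} this proves the second claim.
\end{proof}

The next estimate is a virial inequality. We use difference quotients because $\E$ is only in $L^2$.
\begin{lemma}\label{lem:virial}
There is $C_1>0$ such that, if $\bh\in X$, $\bb\in Y$, $F\bh=\Pi\bb$ and $\E=P\bh$, then
\[
(N'\E,\E)\le C_1\big(\|M\E\|+\|\bb\|_Y\big)\|\E\|.
\]
\end{lemma}
\begin{proof}
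Let $\bj=M\E$ and $\Theta_t=W_t-W_{-t}$, so that $\Theta_t^*=-\Theta_t+O(t)$. Since $\Pi(\bj-\bb)=0$, Lemma \ref{lem:flow} and \eqref{Wt} give
\begin{equation}\label{v1}
|(\bj,\Theta_t\bh)|=|(\bj-\bb,(I-\Pi)\Theta_t\bh)+(\Theta_t^*\bb,\bh)|\le C|t|\big(\|\bj\|+\|\bb\|_Y\big)\|\E\|.
\end{equation}
We insert $\bh=\E+S\bj$ on the left. By Lemma \ref{lem:flow}, $(\Theta_tS)^*=-\Theta_tS+O(t)$, and so
\begin{equation}\label{v2}
|\re(\bj,\Theta_tS\bj)|\le C|t|\,\|\bj\|^2\le C|t|\,\|\bj\|\,\|\E\|.
\end{equation}
The field $\Theta_t\E$ vanishes outside $\supp Z$. So in $(\bj,\Theta_t\E)$ we may replace $M$ by the Hermitian $C^1$ matrix $m=\psi M$, and we obtain
\begin{equation}\label{v3}
2\re(\bj,\Theta_t\E)=(\Theta_t^*m\E,\E)+(m\Theta_t\E,\E)=-((\Theta_tm-m\Theta_t)\E,\E)+O(t)\|\bj\|\,\|\E\|.
\end{equation}
Finally, since $W_t$ is strongly continuous,
\[
t^{-1}(\Theta_tm-m\Theta_t)\E=\frac{m\circ\phi_t-m}{t}W_t\E-\frac{m\circ\phi_{-t}-m}{t}W_{-t}\E\longrightarrow2N'\E\quad\text{in }H
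\]
as $t\to0$. Divide \eqref{v1}--\eqref{v3} by $|t|$ and pass to the limit.
\end{proof}

\begin{theorem}\label{thm:apriori}
Let Assumption \ref{main} hold and let $\lambda$ be large. If $\bh\in X$, $\bb\in Y$ and $F\bh=\Pi\bb$, then $\|\bh\|\le C\|\bb\|_Y$.
\end{theorem}
\begin{proof}
If $\Gamma_0=\emptyset$ this follows from Lemma \ref{lem:local}. Otherwise, since $M=0$ on $\Gamma_0$, there is an open neighborhood $\omega'$ of $\Gamma_0$ in which $|M|\le c_0/(2C_1)$ and $N'\ge c_0I$. The compact set $K=\overline D\setminus\omega'$ does not depend on $\lambda$. For $\E=P\bh$, \eqref{pos} and Lemma \ref{lem:virial} give
\[
c_0\big(\|\E\|^2-\|\E\|_K^2\big)\le\tfrac12c_0\|\E\|^2+C\big(\|\E\|_K+\|\bb\|_Y\big)\|\E\|.
\]
Thus $\|\E\|\le C(\|\E\|_K+\|\bb\|_Y)$, and Lemma \ref{lem:local} yields
\[
\|\E\|^2\le C\big(\|\bb\|\,\|\E\|+\lambda^{-1/2}\|\E\|^2+\|\bb\|_Y^2\big).
\]
For large $\lambda$ this implies $\|\E\|\le C\|\bb\|_Y$, and \eqref{hEj} completes the proof.
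\end{proof}

\section{Discreteness of transmission eigenvalues}\label{sec:disc}
From now on $\lambda$ is fixed so large that Theorem \ref{thm:apriori} applies, and constants may depend on it. Neither $\cT_0$ nor $\cQ$ is compact on $\cH$. We therefore restrict them to the closure $\cH_1$ of $\ran\cA$.

Observe first that if $\g\in H$ and $\dv\g=0$, then
\begin{equation}\label{smooth}
\dv NR\g=0,\qquad\|R\g\|_V\le C\|\g\|_{H^{-1}}.
\end{equation}
The first statement follows from $\lambda NR\g=\g-AR\g$. For the second, write $R\g=\bPhi+\nabla p$ and test the equation with $R\g$, noting that $(\g,R\g)=(\g,\bPhi)$.

\begin{lemma}\label{lem:compact}
The operator $\cT_0:\cH_1\to\cH$ is compact, and $\cQ=\lambda\Pi\cB$ on $\cH_1$ for a compact operator $\cB:\cH_1\to Y$.
\end{lemma}
\begin{proof}
Define
\[
\cB(\f,\g)=-A^{-1}(N\f-\g)-MRN\f.
\]
If $(\f,\g)\in\ran\cA$, then $\dv N\f=\dv\g=0$ and $N\f-\g=A\bu$ with $\bu\in U$. Since $\ker A\subset U$, the field $\bw=A^{-1}A\bu$ is also in $U$. By \eqref{perp}, $\Pi(N\f-\g)=\Pi A\bw=-\lambda\Pi\bw$. Hence $\cQ(\f,\g)=\lambda\Pi\cB(\f,\g)$. This identity and the two divergence conditions extend to $\cH_1$ by continuity.

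By \eqref{smooth}, the maps taking $(\f,\g)\in\cH_1$ to $RN\f$ and to $R_0\g$ are compact into $V$. The operator $A^{-1}:H\to V$ is compact as well, and its values are divergence free. It remains to show that $\|\bv\|_Y\le C\|\bv\|_V$ whenever $\bv\in V$ and $\dv N\bv=0$; the same argument applies with $I$ in place of $N$, and multiplication by $M$ is bounded on $Y$. Write $\bv=\bPhi+\nabla p$. Then $p\in H^1_0(D)$ solves $\dv N\nabla p=-\dv N\bPhi$, and the right side is square integrable near $\supp\psi$. There $N$ is $C^1$ and $\Gamma$ is $C^3$, so the estimate follows from $H^2$ regularity for the Dirichlet problem.
\end{proof}

\begin{theorem}\label{thm:discrete}
Let $D$ be a bounded Lipschitz domain, let $N\in L^\infty(D;\C^{3\times3})$ satisfy $\re N\ge\alpha I$, and suppose that Assumption \ref{main} holds. Then the transmission eigenvalues have no accumulation point in $\C$, and each nonzero one has finite algebraic multiplicity.
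\end{theorem}
\begin{proof}
By Theorem \ref{thm:apriori}, $F$ is injective and $\bb\mapsto F^{-1}\Pi\bb$ is bounded on the subspace $\{\bb\in Y:\Pi\bb\in\ran F\}$. Extend this map to a bounded operator $L:Y\to X$. Let $\Pi_1$ be the orthogonal projection of $\cH$ onto $\cH_1$. By Lemma \ref{lem:compact},
\[
\cT_1=\Pi_1(\cT_0+\cP L\cB)
\]
is a compact operator in $\cH_1$. If $\bv\in\cH_1\cap\dom\cA$, then $(\cA+\lambda)\bv\in\cH_1$, and Lemmas \ref{lem:equiv} and \ref{lem:compact} show that $\cT_1(\cA+\lambda)\bv=\bv$. Equivalently, for every $z\in\C$,
\[
(I-(z+\lambda)\cT_1)\bv=\cT_1(\cA-z)\bv.
\]
Let $z\ne0$ be an eigenvalue of $\cA$. Its generalized eigenvectors lie in $\ran\cA\subset\cH_1$. Hence $z\ne-\lambda$, and by induction $\ker(\cA-z)^m\subset\ker(I-(z+\lambda)\cT_1)^m$ for all $m$. So $(z+\lambda)^{-1}$ is a nonzero eigenvalue of $\cT_1$, of at least the same algebraic multiplicity. Such eigenvalues have finite multiplicity and can accumulate only at $0$.
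\end{proof}

\section{The distribution of transmission eigenvalues}\label{sec:weyl}
In this section $N$ is real symmetric, every point of $\Gamma$ is definite, and $\lambda$ is as in Theorem \ref{thm:res}. Let $\Lambda_1(x,\xi)$ and $\Lambda_2(x,\xi)$ be the positive eigenvalues of $N(x)^{-1}(|\xi|^2I-\xi\xi^\top)$, and set
\[
c_N=\frac1{24\pi^3}\int_D\int_{|\xi|=1}\big(\Lambda_1^{-3/2}+\Lambda_2^{-3/2}\big)\,dS(\xi)\,dx.
\]
For $N=nI$ this is $(3\pi^2)^{-1}\int_Dn^{3/2}dx$. We use two known theorems.
\begin{itemize}
\item[(W)] For a bounded Lipschitz domain and a measurable, bounded, uniformly positive real matrix $N$, the cavity problem $A\bu=zN\bu$ has $c_Nr^3+o(r^3)$ eigenvalues in $(0,r^2]$. This is due to Birman and Filonov \cite{BF}, completed in \cite{ABF}; see also \cite{Fi}.
\item[(M)] If $1<q<\infty$ and the imaginary part of a compact quasinilpotent operator lies in the Schatten class $\mathfrak S_q$, then so does the operator. This is Matsaev's theorem \cite[Chapter III]{GK2}.
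\end{itemize}

Give $\cH$ the inner product $(N\f,\f')+(\g,\g')$ and let $\cJ(\f,\g)=(\f,-\g)$. Then $\cT_0$ and $F$ are self-adjoint and $\cQ=\cP^*\cJ$. By \eqref{krein}, $\cJ\cT$ is self-adjoint. To remove the eigenspaces at $k=0$ we pass to
\[
\cG=\cT-\lambda\cT^2,\qquad\cG_0=\cT_0-\lambda\cT_0^2.
\]
The operator $\cJ\cG$ is self-adjoint. The operator $\cG_0$ is nonnegative, compact and block diagonal. The nonzero eigenvalues of its two blocks are the numbers $z/(z+\lambda)^2$, where $z$ runs through the positive cavity eigenvalues for $N$ and for $I$ respectively. By (W), the numbers of these exceeding $t$ satisfy
\begin{equation}\label{nt}
n_N(t)\sim c_Nt^{-3/2},\qquad n_I(t)\sim c_It^{-3/2}\qquad(t\to0^+).
\end{equation}
The next lemma says that $\cG-\cG_0$ is of lower order.

\begin{lemma}\label{lem:sv}
The operator $\cK=\cG-\cG_0$ is compact and $s_j(\cK)=O(j^{-3/4})$.
\end{lemma}
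\begin{proof}
We first show that
\begin{equation}\label{sv}
s_j(RN|_{X_N})=O(j^{-3/4}).
\end{equation}
Fields in $X_N$ satisfy $\dv N\E=0$. By \eqref{smooth} and Lemma \ref{lem:dec}(ii), it is enough to prove that $\E\mapsto N\E$, as a map $X_N\to H^{-1}(D)^3$, has $s_j=O(j^{-5/12})$. Let $\chi=\min\{1,(d/\epsilon-1)_+\}$ and split $N\E=N\chi\E+N(1-\chi)\E$.

By \eqref{cacc} and the identity $\dv(N\chi\E)=\nabla\chi\cdot N\E$, the norm of $\chi\E$ in $V_N$ is at most $C\epsilon^{-1}\|\E\|$. Using the embeddings $V_N\subset H$ and $L^2\subset H^{-1}$, we see that the first part has $s_j\le C\epsilon^{-1}j^{-2/3}$.

By duality, the singular values of the second part are at most a constant times those of the restriction map $H^1_0(D)^3\to L^2(\{d<2\epsilon\})^3$. For $0<\rho\le\epsilon$, the layer $\{d<2\epsilon\}$ meets at most $C\epsilon\rho^{-3}$ cubes of a grid of mesh $\rho$. On functions whose extensions by zero have mean zero on each of these cubes, the restriction map has norm at most $C\rho$, by Poincar\'e's inequality. So the second part has $s_j\le C\rho$ for $j>C\epsilon\rho^{-3}$. Choosing $\epsilon=j^{-1/4}$ and $\rho$ a large multiple of $j^{-5/12}$ proves \eqref{sv}. The same proof applies to $R_0|_X$.

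Now \eqref{krein} gives
\[
\cK=-\cT_0\cP F^{-1}\cQ-\cP F^{-1}\cQ\cT_0+\lambda^{-1}\cP F^{-1}(F-\cQ\cP)F^{-1}\cQ.
\]
Here $\cT_0\cP\bh=(RNP\bh,R_0\bh)$ and $\cQ\cT_0=(\cT_0\cP)^*\cJ$. Since $\bh-P\bh=\lambda R_0MP\bh$ by \eqref{hEj}, we also have
\[
F-\cQ\cP=\lambda\big(\Pi R_0MP+\Pi MRNP\big),\qquad\Pi R_0=(R_0|_X)^*.
\]
Thus every term of $\cK$ contains a factor $RN|_{X_N}$ or $R_0|_X$, or the adjoint of one of these.
\end{proof}

Let $z_j$ be the nonzero eigenvalues of $\cA$, repeated according to algebraic multiplicity, and define
\[
\mathcal N(r)=\#\{j:|z_j|\le r^2\},\qquad\mathcal N_+(r)=\sum_{0<k\le r}\dim\ker(\cA-k^2).
\]
Part (iii) below is modelled on the scalar results of Lakshtanov and Vainberg \cite{LV1,LV2}, which were obtained for smooth media from a signed count of real eigenvalues.

\begin{theorem}\label{thm:weyl}
Let $D$ be a bounded Lipschitz domain. Let $N\in L^\infty(D;\R^{3\times3})$ be symmetric with $N\ge\alpha I$, and let $N-I$ be uniformly definite near each component of $\Gamma$. Then, as $r\to\infty$:
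\begin{itemize}
\item[(i)] $\mathcal N(r)=(c_N+c_I)r^3+o(r^3)$.
\item[(ii)] For each $\epsilon>0$, only $o(r^3)$ of the $z_j$ with $|z_j|\le r^2$ have $|\arg z_j|>\epsilon$.
\item[(iii)] $\mathcal N_+(r)\ge|c_N-c_I|r^3+o(r^3)$. In particular, there are infinitely many real transmission eigenvalues if $c_N\ne c_I$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\cG$ is a compact polynomial in $\cT$, its nonzero eigenvalues, with algebraic multiplicity, are $\sigma_j=z_j/(z_j+\lambda)^2$. By Theorem \ref{thm:discrete}, only finitely many $z_j$ lie in any bounded set, so $\sigma_jz_j\to1$. Fix $q=7/5$. Then $q<3/2$, and $\cK\in\mathfrak S_q$ by Lemma \ref{lem:sv}.

(i), (ii). We use the Schur form of $\cG$ \cite[Chapter I, \S4]{GK1}. There is an orthonormal system $\{e_j\}$ with $\langle\cG e_j,e_j\rangle=\sigma_j$ such that, with $\mathcal D=\sum_j\sigma_j\langle\cdot,e_j\rangle e_j$, the operator $\mathcal V=\cG-\mathcal D$ is compact and quasinilpotent. Since $\im\sigma_j=\langle(\im\cK)e_j,e_j\rangle$, we have $\sum_j|\im\sigma_j|^q<\infty$. Hence $\im\mathcal V=\im\cK-\im\mathcal D\in\mathfrak S_q$, and $\mathcal V\in\mathfrak S_q$ by (M). It follows that
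\[
\re\mathcal D-\cG_0=\re\cK-\re\mathcal V\in\mathfrak S_q.
\]
An operator in $\mathfrak S_q$ has $O(t^{-q})=o(t^{-3/2})$ singular values exceeding $t$. So Weyl's inequalities for self-adjoint operators and \eqref{nt} give
\[
\#\{j:\re\sigma_j>t\}\sim(c_N+c_I)t^{-3/2},\qquad\#\{j:\re\sigma_j<-t\}+\#\{j:|\im\sigma_j|>t\}=o(t^{-3/2}).
\]
Together with $\sigma_jz_j\to1$, these relations prove (i) and (ii).

(iii). Choose an orthonormal basis of $\cH$ made of common eigenvectors of $\cG_0$ and $\cJ$. Let $\cH^\ell$ be the span of the first $\ell$ of them, and let $\ell_-$ be the number of these on which $\cJ=-1$. Let $G_\ell(t)$ be the compression of $\cJ(\cG-t)$ to $\cH^\ell$. It is a Hermitian matrix; let $\nu_\ell(t)$ be the number of its positive eigenvalues. For $t>\|\cG\|$ we have $\nu_\ell(t)=\ell_-$. We claim that for fixed $t>0$ and all large $\ell$,
\begin{equation}\label{flow}
|\nu_\ell(t)-\ell_-|\le\sum_{\sigma\ge t}\dim\ker(\cG-\sigma),
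\end{equation}
the sum being over real $\sigma$. Indeed, the compressions of $\cG$, extended by zero, converge to $\cG$ in norm. Let $\sigma\ge t$ be one of the finitely many eigenvalues in the sum. Since $\cJ(\cG-\sigma)$ is self-adjoint and Fredholm, there is $\eta>0$ such that, for large $\ell$, $G_\ell(\sigma)$ has at most $\dim\ker(\cG-\sigma)$ eigenvalues in $[-\eta,\eta]$. As $\|G_\ell(s)-G_\ell(\sigma)\|=|s-\sigma|$, the oscillation of $\nu_\ell$ on $[\sigma-\eta,\sigma+\eta]$ is at most this dimension. We may take these intervals disjoint. On the rest of $[t,\infty)$, $G_\ell(s)$ is invertible for large $\ell$, so $\nu_\ell$ is locally constant there. This proves \eqref{flow}.

Fix $0<\epsilon<1/2$. The self-adjoint operator $\cJ\cK$, and each of its compressions, has $O((\epsilon t)^{-4/3})$ eigenvalues of modulus greater than $\epsilon t$. Up to an error of this size, $\nu_\ell(t)$ therefore lies between the numbers of eigenvalues of $\cJ(\cG_0-t)|_{\cH^\ell}$ that exceed $\epsilon t$ and $-\epsilon t$. These eigenvalues are $\mu-t$ in the first block and $t-\mu$ in the second, where $\mu$ is an eigenvalue of the corresponding block of $\cG_0$. By \eqref{nt}, for all $\ell\ge\ell_0(t)$,
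\[
|\nu_\ell(t)-\ell_--(c_N-c_I)t^{-3/2}|\le(C\epsilon+o(1))t^{-3/2},
\]
where $o(1)$ refers to $t\to0$ and is independent of $\ell$.

Finally, if $\sigma=z/(z+\lambda)^2$ is positive and $|z|>\lambda$, then $z+2\lambda+\lambda^2/z=1/\sigma$ forces $0<z<1/\sigma$. Apart from finitely many $\sigma$, the other root $\lambda^2/z$ is not an eigenvalue of $\cA$, and so $\ker(\cG-\sigma)=\ker(\cA-z)$. With $t=r^{-2}$, the right side of \eqref{flow} is thus at most $\mathcal N_+(r)+O(1)$. Letting $r\to\infty$ and then $\epsilon\to0$ proves (iii).
\end{proof}

The constant in (iii) is attained by a homogeneous ball, according to the count in \cite{JLZZ}. When $c_N=c_I$ our argument gives no real eigenvalues. A scalar existence theorem without such a restriction is reported in \cite{CV}; we have not obtained its analogue.

\section{Media whose transmission eigenvalues are not discrete}\label{sec:ex}
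One might hope to dispense with Assumption \ref{main} for every isotropic medium with $n\ne1$ almost everywhere. This is impossible, even for smooth $n$.

\begin{theorem}\label{thm:dense}
Let $D$ be the unit ball and let $k_1,k_2,\dots$ be any positive numbers, for instance all positive rationals. There is a radial function $n$ such that every $k_j$ is a transmission eigenvalue for $N=nI$. It can be chosen with either of the following properties:
\begin{itemize}
\item[(a)] $n$ takes only the values $1/2$ and $3/2$ in $D$.
\item[(b)] $n\in C^\infty(\R^3)$, $|n-1|\le1/2$, $n=1$ outside $D$, and $n\ne1$ almost everywhere in $D$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $n=n(r)$ be measurable with $|n-1|\le1/2$, and let $k>0$ and $\ell\ge1$. The regular solution of $y''+(k^2n-\ell(\ell+1)r^{-2})y=0$ is $y_n=r^{\ell+1}\eta_n$, where
\[
\eta_n(r)=1-\frac{k^2}{2\ell+1}\int_0^rs\big(1-(s/r)^{2\ell+1}\big)n(s)\eta_n(s)\,ds.
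\]
Thus $\eta_n\in C[0,1]$ depends continuously on $n\in L^1(0,1)$, and $\eta_n\to1$ as $\ell\to\infty$, uniformly in $r$ and $n$. Let $Y_\ell$ be a spherical harmonic of degree $\ell$. The field $\E_n=r^{-1}y_n(r)\,x\times\nabla[Y_\ell(x/r)]$ is divergence free and solves $\curl^2\E_n=k^2n\E_n$. Write $y_1,\eta_1,\E_1$ for the case $n\equiv1$. The Wronskian of $y_n$ and $y_1$ vanishes at $r=1$ exactly when
\[
\Delta(k,\ell,n):=\int_0^1(n-1)\eta_n\eta_1\,r^{2\ell+2}dr=0.
\]
In that case $\E_n-c\E_1\in H^2_0(D)^3\subset U$ for some constant $c$, so $k$ is a transmission eigenvalue.

We shall construct integers $\ell_j$ and a continuous map $t\mapsto n_t$ from the compact product $[0,1]^{\mathbb N}$ to $L^1(0,1)$ with the following property. The function $\Delta_j(t)=\Delta(k_j,\ell_j,n_t)$ has one strict sign on the face $t_j=0$ and the opposite sign on the face $t_j=1$. By the Poincar\'e--Miranda theorem, applied to the first $m$ coordinates, $\Delta_1,\dots,\Delta_m$ then have a common zero for each $m$. By compactness all the $\Delta_j$ have a common zero, as required. We always take $\ell_j$ so large that $3/4<\eta_n\eta_1<5/4$ for $k=k_j$ and all admissible $n$.

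(a) Start with $r_1=0$. Given $r_j$, choose $\ell_j$ with $r_j^{2\ell_j+3}<1/10$, and then $r_{j+1}\in((1+r_j)/2,1)$ with $r_{j+1}^{2\ell_j+3}>9/10$. Let $n_t=3/2$ on the initial fraction $t_j$ of $[r_j,r_{j+1})$, and $n_t=1/2$ on the rest of that interval. The interval carries more than $4/5$ of the mass of $r^{2\ell_j+2}dr$ on $(0,1)$. Hence $\Delta_j<0$ when $t_j=0$, and $\Delta_j>0$ when $t_j=1$.

(b) Let $r_i=1-2^{1-i}$. Take radial $\varphi_i\in C^\infty(\R^3)$ with $0\le\varphi_i\le1$, positive exactly for $r_i<r<r_{i+1}$, and put
\[
n_t=1+\sum_ja_j(\varphi_{2j-1}-t_j\varphi_{2j}),\qquad I_j=a_j\int_0^1\varphi_{2j-1}r^{2\ell_j+2}dr.
\]
Choose $a_1,\ell_1,a_2,\ell_2,\dots$ in this order. Take $0<a_j\le1/2$ so small that $a_j\varphi_{2j-1}$ and $a_j\varphi_{2j}$ have $C^j$ norm at most $2^{-j}$, and that $a_j\le I_i/4$ for all $i<j$. Then take $\ell_j$ so large that
\[
\int_0^{r_{2j-1}}r^{2\ell_j+2}dr\le I_j/4,\qquad a_j\int_0^1\varphi_{2j}r^{2\ell_j+2}dr\ge3I_j.
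\]
Each $n_t$ is smooth. The terms of $n_t-1$ with index different from $j$ contribute at most $\frac58I_j$ to $|\Delta_j|$. So $\Delta_j\ge(\frac34-\frac58)I_j>0$ when $t_j=0$, and $\Delta_j\le(\frac54+\frac58-\frac94)I_j<0$ when $t_j=1$. At a common zero every $t_j$ is positive, so $n_t\ne1$ almost everywhere in $D$.
\end{proof}

In these examples $\E_1$ solves the free equations in all of $\R^3$, so the $k_j$ are even non-scattering wave numbers. Our last example adapts the change of variables used for scalar anisotropic media in \cite{CVX}. The point is to choose it so that no magnetic contrast appears.

\begin{theorem}\label{thm:all}
There are a smooth domain $D$ and a real symmetric positive definite $N\in C^\infty(\overline D)$, with $N-I$ invertible near $\Gamma$, for which every $k\in\C$ is a transmission eigenvalue.
\end{theorem}
\begin{proof}
In cylindrical coordinates $(r,\varphi,x_3)$ put $w=\log r+ix_3$, and let $D$ be the solid torus $\{|w|<1\}$. Let $\Psi:\overline D\to\overline D$ fix $\varphi$ and send $w$ to $we^{i(1-|w|^2)}$. Then $\Psi$ is the identity on $\Gamma$ and preserves $r^{-1}dr\,dx_3$. In the cylindrical frames $D\Psi$ is block diagonal. Its azimuthal entry is $\rho=(r\circ\Psi)/r$, and its meridian block has determinant $\rho$. Therefore the matrix
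\[
\mu=(\det D\Psi)(D\Psi^\top D\Psi)^{-1}
\]
satisfies $\mu\be_\varphi=\be_\varphi$. Set $N=\mu+\be_\varphi\be_\varphi^\top$. On $\Gamma$ the meridian block of $D\Psi$ is a nontrivial shear, so the eigenvalues of $N$ there are $2,\tau,1/\tau$ with $\tau\ne1$.

With $J_0$ and $J_1$ the Bessel functions, let $\E_0=J_0(kr)\be_3$ and $\B_0=\curl\E_0=kJ_1(kr)\be_\varphi$, so that $\curl\B_0=k^2\E_0$. The pull-backs $\E=D\Psi^\top(\E_0\circ\Psi)$ and $\B=D\Psi^\top(\B_0\circ\Psi)$ satisfy $\curl\E=\mu\B$ and $\curl\B=k^2\mu\E$. They have the same tangential traces as $\E_0$ and $\B_0$. Since $\B$ is parallel to $\be_\varphi$ and $\E$ is orthogonal to it, we have $\mu\B=\B$ and $\mu\E=N\E$. Hence $(\E,\E_0)$ solves \eqref{tep}.
\end{proof}

\end{document}
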